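\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\ud}{\mathsf{d}_\circ}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A Power Saving over the Gilbert--Varshamov Bound for Codes in the Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest size of a permutation code of length $n$ and minimum Ulam distance $t+1$. Farnoud, Skachek, and Milenkovic showed that it lies between $(n-t)!/\binom nt$ and $(n-t)!$. We reduce this gap by a fixed power: for all $n$ and $t$ there are codes of size at least $(n-t)!/\big(c_0^t\binom nt^{299/300}\big)$, where $c_0$ is an absolute constant. When $t$ is a sufficiently small constant fraction of $n$, these codes are exponentially larger than the Gilbert--Varshamov bound. For fixed $t$, we lower the leading term of the redundancy from $2t\log n$ to $\frac{71}{36}t\log n$. The codes are assembled from random translates of a small algebraic code whose neighborhood in the Ulam metric is unusually small.
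\end{abstract}

\section{Introduction}

Codes whose words are permutations go back to Slepian~\cite{slepian}. Much of the current interest in them comes from rank modulation~\cite{jmsb}, in which a flash memory represents data by the order of the charges in its cells. A cell that loses a large amount of charge moves to a distant place in this order. Farnoud, Skachek, and Milenkovic~\cite{fsm} called such an error a \emph{translocation} and identified the Ulam distance as the corresponding metric. For the largest size $A_\circ(n,d)$ of a code of length $n$ and minimum Ulam distance $d=t+1$, they proved
\begin{equation}\label{eq:fsm}
\frac{(n-t)!}{\binom nt}\le A_\circ(n,t+1)\le (n-t)!.
\end{equation}
The left side is a Gilbert--Varshamov bound, and the right side is a Singleton bound. Together they determine the capacity, but they differ by the factor $\binom nt$. This factor is exponential in $n$ when $t$ is proportional to $n$. For fixed $t$, it leaves the optimal redundancy $\log(n!/A_\circ(n,t+1))$ anywhere between about $t\log n$ and $2t\log n$.

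For $t=1$, the upper bound is attained by the codes of Levenshtein~\cite{lev}. For fixed $t\ge2$, the best lower bound known to us is $\Omega_t(n!\log n/n^{2t})$, due to Wang, Nguyen, Chee, and Vu~\cite{wncv}, who used the sparse-graph method of~\cite{jv,abghk}. G\"olo\u{g}lu et al.~\cite{glrs} improved~\eqref{eq:fsm} for some short lengths and for distances $n-\Theta(\sqrt n)$. Sun, Zhao, and Ge~\cite{szg} showed that the largest anticode of diameter $t$ has size $n!/(n-t)!$ for fixed $t$ and large $n$, so the code--anticode bound does not improve~\eqref{eq:fsm} in that regime. The constructions in~\cite{fsm,wncv,ghk} come with decoding algorithms but do not reach the Gilbert--Varshamov bound.

A parallel gap occurs for codes correcting $t$ deletions over a fixed alphabet. There, En Gad~\cite{eg1,eg2} recently reduced the coefficient of $\log n$ from $2t$ to $2t-1$. His results do not cover permutations, and the saving does not grow with $t$.

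In this paper we replace $\binom nt$ in~\eqref{eq:fsm} by a smaller power of $\binom nt$, at the cost of a factor $c_0^t$. The gain is polynomial in $n$ for every fixed $t$, with an exponent proportional to $t$. It is exponential in $n$ when $t/n$ is a small constant.

The argument starts from a lemma of Zhang~\cite{zhang}, by which a large code exists as soon as some code, however small, has few neighbors per codeword. We find such a code among permutations that are \emph{nearly interleaved}. As in the interleaved codes of~\cite{fsm}, symbols have colors and a fixed word prescribes the order of the colors, but we allow a sparse set of defects. The colors give each symbol a coordinate that is usually unaffected when other symbols move, so algebraic codes in the Hamming metric can be applied. The defects ensure that a typical translocation leads to another nearly interleaved permutation, which keeps the neighborhood small. To handle growing $t$, we use the self-matching property of synchronization strings~\cite{hs} and codes from modular curves~\cite{ihara,tvz}.

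Section~\ref{sec:defs} fixes the notation and records these two tools. Section~\ref{sec:bounds} states the new bounds. Nearly interleaved permutations are analyzed in Section~\ref{sec:near}, and the codes are obtained in Section~\ref{sec:codes}. Section~\ref{sec:concl} describes what remains open.

\section{Basic Definitions}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$ and view a permutation $\pi\in\Sn$ as the list $(\pi(1),\dots,\pi(n))$ of \emph{symbols}. Logarithms are binary, and $e$ denotes Euler's number.

The \emph{Ulam distance} $\ud(\pi,\sigma)$ is the least number of translocations, or moves of a single symbol, that turn $\pi$ into $\sigma$. We use two facts from~\cite{fsm}. First, $\ud(g\pi,g\sigma)=\ud(\pi,\sigma)$ for every $g\in\Sn$. Second, $\ud(\pi,\sigma)\le t$ if and only if $\pi$ and $\sigma$ become equal when some set of $t$ symbols is deleted from both. The size of a ball of radius $t$ is denoted by $B_\circ(t)$.

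Throughout, $1\le t<n$ and
\[\Lambda=n/t.\]
Constants in $O(\cdot)$ are absolute, and $X\lesssim Y$ means that $X\le c^tY$ for an absolute constant $c$. In particular, $\lesssim$ absorbs factors polynomial in $t$. Since $t^k/k!\le e^t$, we have
\begin{equation}\label{eq:binom}
\binom Nk\le\binom{N+k-1}{k}\lesssim\Big(\frac Nt\Big)^k\qquad\text{for }N\ge t,\ 0\le k\le 2t.
\end{equation}
We use~\eqref{eq:binom} to count both subsets and multisets.

\subsection{Words with Short Self-matchings}

A \emph{self-matching} of size $k$ of a word $w$, in an interval $I$ of positions, consists of positions $i_1<\dots<i_k$ and $j_1<\dots<j_k$ in $I$ with $i_r\ne j_r$ and $w_{i_r}=w_{j_r}$ for all $r$. The next lemma is essentially due to Haeupler and Shahrasbi~\cite{hs}. We include a proof of the form that we need.

\begin{lem}\label{lem:sync}
For all positive integers $N$ and $L$, there is a word of length $N$ over $200L^4$ letters in which every self-matching in every interval $I$ has size at most $|I|/L$.
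\end{lem}

\begin{proof}
Choose the letters independently and uniformly from an alphabet of size $q=200L^4$. For an interval $I$, put $k=k_I=\lfloor |I|/L\rfloor+1$, and let $E_I$ be the event that $I$ contains a self-matching of size $k$. The map $i_r\mapsto j_r$ is increasing and has no fixed point, so its edges form disjoint paths. The $k$ equalities therefore hold with probability $q^{-k}$, and
\[\Pr(E_I)\le\binom{Lk}{k}^2q^{-k}\le (e^2L^2/q)^k\le(\eta/e)^k,\qquad\text{where }\eta=\frac1{8L^2}.\]
For each $k'\ge1$, at most $L^2(k+k')$ intervals $I'$ with $k_{I'}=k'$ meet $I$. Hence
\[\sum_{I'\cap I\ne\emptyset}\eta^{k_{I'}}\le L^2k\sum_{k'\ge1}(1+k')\eta^{k'}\le 3L^2k\eta\le k/2,\]
and so $\prod_{I'\cap I\ne\emptyset}(1-\eta^{k_{I'}})\ge e^{-k}$. By the Lov\'asz local lemma with weights $\eta^{k_I}$, some word avoids all the events $E_I$.
\end{proof}

\subsection{Codes in the Hamming Metric}

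Let $p$ and $\ell$ be distinct primes. The reduction modulo $p$ of the modular curve $X_0(\ell)$ has genus at most $(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ points over $\F_{p^2}$~\cite{ihara,tvz}. This has the following standard consequence.

\begin{lem}\label{lem:ag}
For every prime $p\le n$ and every $r\ge1$, there is a matrix over $\F_{p^2}$ with $n$ columns and $r+O(n/p)$ rows in which any $r$ or fewer columns are linearly independent.
\end{lem}

\begin{proof}
Take a prime $\ell\ne p$ with $\ell\ge12(n+1)/(p-1)$ and $\ell=O(n/p)$. The curve has genus $g=O(n/p)$ and distinct rational points $R_0,\dots,R_n$. By the Riemann--Roch theorem, the functions with pole divisor at most $(2g-1+r)R_0$ form a space of dimension $g+r$, and vanishing at $k\le r$ of the other points lowers the dimension by exactly $k$. Evaluate a basis of this space at $R_1,\dots,R_n$.
\end{proof}

\section{Bounds on the Size of Codes}\label{sec:bounds}

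\subsection{The New Lower Bounds}

Our main result is stated next. Its proof is completed in Section~\ref{sec:codes}.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ such that, for all $1\le t<n$,
\begin{equation}\label{eq:main1}
A_\circ(n,t+1)\ge\frac{(n-t)!}{c_0^{\,t}\binom nt^{299/300}}
\end{equation}
and
\begin{equation}\label{eq:main2}
A_\circ(n,t+1)\ge\frac{(n-t)!}{(c_0t)^{t}\binom nt^{35/36}}.
\end{equation}
\end{thm}

The second part of the following corollary compares the theorem with the Gilbert--Varshamov bound computed from the exact size of a ball.

\begin{cor}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item For every fixed $t$, we have $A_\circ(n,t+1)=\Omega_t\big(n!/n^{71t/36}\big)$.
\item There is an absolute constant $\delta_0>0$ such that, whenever $1\le t\le\delta_0n$,
\[A_\circ(n,t+1)\ge\Big(\frac nt\Big)^{t/400}\frac{n!}{B_\circ(t)}.\]
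\end{enumerate}
\end{cor}

\begin{proof}
The first claim follows from~\eqref{eq:main2}. For the second, start from the identity and move $t$ of its first $\lfloor n/2\rfloor$ symbols to arbitrary places after the symbol $\lfloor n/2\rfloor+1$. This gives at least $\binom{\lfloor n/2\rfloor}{t}(n/2)^t$ distinct permutations, so $n^t\Lambda^t\lesssim B_\circ(t)$. By~\eqref{eq:main1}, $n!/A_\circ(n,t+1)\lesssim n^t\Lambda^{299t/300}$. The claim follows once $\Lambda$ exceeds a suitable constant.
\end{proof}

\subsection{Codes with Small Neighborhoods}

For $C\subseteq\Sn$, let $\Gamma(C)$ be the set of permutations at distance at most $t$ from some member of $C$. The next lemma is a special case of a result of Zhang on vertex-transitive graphs~\cite[Prop.~2.3]{zhang}.

\begin{lem}\label{lem:local}
If any two distinct members of $C\subseteq\Sn$ are at distance more than $t$, then $n!\,|C|\le A_\circ(n,t+1)\,|\Gamma(C)|$.
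\end{lem}

\begin{proof}
Assume $C\ne\emptyset$, and order the elements of $\Sn$ uniformly at random. For $\pi\in\Sn$, let $g_\pi$ be the first $g$ with $g^{-1}\pi\in\Gamma(C)$. Keep $\pi$ if $g_\pi^{-1}\pi\in C$, which happens with probability $|C|/|\Gamma(C)|$.

Suppose that $\pi$ and $\sigma$ are kept, that $\ud(\pi,\sigma)\le t$, and that $g_\pi$ comes no later than $g_\sigma$. Then $g_\pi^{-1}\sigma\in\Gamma(C)$, so $g_\sigma=g_\pi$. Thus $g_\pi^{-1}\pi$ and $g_\pi^{-1}\sigma$ both lie in $C$, which forces $\pi=\sigma$. The kept permutations therefore form a code of expected size $n!\,|C|/|\Gamma(C)|$.
\end{proof}

\section{Nearly Interleaved Permutations}\label{sec:near}

If $\Lambda$ is bounded by an absolute constant, then $\binom nt\le(e\Lambda)^t\lesssim1$, and Theorem~\ref{thm:main} follows from~\eqref{eq:fsm}. From now on we assume that $\Lambda$ exceeds a sufficiently large absolute constant. Let $\gamma\in\{1/9,1/25\}$, and put
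\[K=\lceil\Lambda^\gamma\rceil,\qquad m=\lceil n/K\rceil .\]
Then $K$ is large, $K^6\le\Lambda$, $t\le m$, and $m/t=O(\Lambda/K)$.

\subsection{Patterns and Placements}

Take the word of Lemma~\ref{lem:sync} with $N=n$ and $L=100$. Replace each letter by $\lfloor K/(200L^4)\rfloor$ new letters of its own, used as evenly as possible. This creates no new self-matching. We obtain a \emph{base word} $b\in[K]^n$ in which every letter occurs $O(m)$ times and every self-matching in an interval $I$ has size at most $|I|/100$. The elements of $[K]$ are called \emph{colors}.

The elements of $[2n+1]$ are called \emph{sites}. The even site $2j$ is a \emph{slot} of color $b_j$, and the odd sites are \emph{gaps}. Two sites are \emph{near} each other if they differ by at most $100$. Distinct slots that are near each other have different colors, since otherwise $b$ would have a self-matching of size one in an interval of length at most $51$.

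\begin{defn}
A \emph{defect} is either a slot, called a \emph{hole}, or a gap together with a color, called a \emph{guest}. A guest is a \emph{mimic} if it is near a slot of its own color. A \emph{pattern} is a set of defects in which no guest is a mimic and no two defects are near each other. The set of patterns with $i$ holes and $j$ guests is denoted by $\cP(i,j)$.
\end{defn}

The \emph{occupied} sites of a pattern are the slots that are not holes and the gaps of the guests. Each occupied site has a color, and a pattern in $\cP(m,m)$ has exactly $n$ occupied sites.

\begin{defn}
A \emph{placement} is a pattern in $\cP(m,m)$ together with a bijection $x$ from $[n]$ to its occupied sites. We refer to it simply as $x$. It determines a permutation $\pi_x$, which lists the symbols by increasing site, and a coloring $\chi_x:[n]\to[K]$, which gives each symbol the color of its site. Distinct placements $x,x'$ \emph{conflict} if $\chi_x=\chi_{x'}$ and $\ud(\pi_x,\pi_{x'})\le t$.
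\end{defn}

Let $\cF$ be the set of placements, so that $|\cF|=n!\,|\cP(m,m)|$. The map $x$ and the coloring $\chi_x$ determine the pattern. Hence conflicting placements differ as maps.

\begin{lem}\label{lem:patterns}
The set $\cP(m,m)$ is nonempty, and for $i\ge m$ and $j\ge0$,
\[|\cP(i,j)|\le K^{i-m}(2K^2)^{\max\{j-m,0\}}\,|\cP(m,m)|.\]
\end{lem}

\begin{proof}
Every subset of a pattern is a pattern. Double counting gives
\[(i+1)|\cP(i+1,j)|\le n|\cP(i,j)|,\qquad (j+1)|\cP(i,j+1)|\le(n+1)K|\cP(i,j)|.\]
Since $n/m\le K$, it remains to show that $|\cP(m,j)|\le|\cP(m,j+1)|$ for $j<m$. For a pattern in $\cP(m,j)$, at least $n+1-202m\ge m$ gaps are near none of its defects. Each such gap admits a guest that is not a mimic, because $K>101$. Thus $m|\cP(m,j)|\le(j+1)|\cP(m,j+1)|$, as required. Finally, $\cP(m,0)$ is nonempty because $51m\le n$, and hence so is $\cP(m,m)$.
\end{proof}

\subsection{Conflicting Placements}

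For every conflicting pair $\{x,x'\}$, fix a set $S$ of $t$ symbols whose deletion makes $\pi_x$ and $\pi_{x'}$ equal. A symbol $a\notin S$ is \emph{fixed} if $x(a)=x'(a)$, and \emph{shifted} otherwise. Let $M$ be the set of shifted symbols. The vectors $(x(a))_{a\in[n]}$ and $(x'(a))_{a\in[n]}$ are at Hamming distance at most $t+|M|$.

\begin{example}\label{ex:shift}
Suppose that $x$ puts the symbols $1,2,3$ in three consecutive slots and puts $4$ in the gap between the first two. Suppose that $x'$ puts $1,5,3$ in the same slots and puts $4$ in the gap between the last two. Locally, the permutations read $(1,4,2,3)$ and $(1,5,4,3)$. If $2$ and $5$ are the only symbols among these that lie in $S$, then both lists reduce to $(1,4,3)$, and $4$ is shifted.
\end{example}

In the example, a symbol of $S$ leaves a site and another arrives at the same site. We show that every shift requires a coincidence of this kind.

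Remove the sites of the fixed symbols from $[2n+1]$, and call the remaining maximal intervals \emph{segments}. The symbols outside $S$ have the same order under $x$ and $x'$, so a shifted symbol lies in the same segment under both. For a segment $I$, let $u$ and $u'$ be the numbers of symbols of $S$ placed in $I$ by $x$ and by $x'$, and let $v$ be the number of shifted symbols in $I$. The segment is \emph{active} if $u+u'\ge1$.

\begin{lem}\label{lem:segments}
For every conflicting pair, the following hold.
\begin{enumerate}
\item Every segment satisfies $v\le\min\{u,u'\}$.
\item If $u=u'=v=1$, then $x$ and $x'$ each have exactly one defect in the segment.
\item The active segments have total length at most $200t$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $|I|\le100$. Each placement has at most one defect in $I$. A shifted symbol in $I$ has the same color under $x$ and $x'$. It cannot be in a slot under both, since the slots of $I$ have distinct colors. It cannot be in a slot under one and in a gap under the other, since there are no mimics. It is therefore in a gap under both, and $v\le1$. If $v=1$, each placement has exactly one defect in $I$, namely this guest. Some slot lies between the two gaps, and it is a hole of neither placement. Its occupants under $x$ and $x'$ are neither fixed nor shifted, so $u,u'\ge1$.

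Now let $|I|>100$. Each placement has at most $|I|/50$ defects in $I$. The shifted symbols that are in slots of $I$ under both placements give a self-matching of $b$, so there are at most $|I|/100$ of them. Hence $v\le|I|/100+2|I|/50=|I|/20$, while
\[\min\{u,u'\}\ge\frac{|I|-1}2-\frac{|I|}{50}-\frac{|I|}{20}\ge\frac{|I|}3 .\]
This proves the first two claims. In both cases an active segment has length at most $100(u+u')$. The numbers $u+u'$ sum to $2t$, which proves the third claim.
\end{proof}

In particular, a segment that is not active contains no symbol under either placement.

\begin{prop}\label{prop:count}
Let $0\le\theta\le1$ and $x\in\cF$. The number of placements that conflict with $x$ and have $|M|\ge\theta t$ is $\lesssim n^t\Lambda^{(1-\theta)t}K^{-t}$.
\end{prop}

\begin{proof}
Let $x'$ be such a placement. For an active segment $I$, put $j=u+u'$, and let $\Delta$ be the number of defects of $x'$ in $I$ minus the number of defects of $x$ in $I$. Each placement has $2m$ defects, and their defects agree outside the active segments. Summing over the active segments therefore gives
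\[\sum j=2t,\qquad\sum v=|M|,\qquad\sum\Delta=0.\]
Let $w(I)=\Lambda/K$ if $I$ contains a defect of $x$, and let $w(I)=\Lambda$ otherwise. We claim that
\begin{equation}\label{eq:weight}
w(I)\le\Lambda^{j-v}K^{(\Delta-j)/2}.
\end{equation}
Whether a given site carries a defect depends only on whether it is occupied. Since $v\le j/2$, there are three cases.
\begin{itemize}
\item If $j=1$, then $v=0$ and the sets of occupied sites in $I$ differ in one site. Thus $\Delta=\pm1$. If $\Delta=1$, the right side of~\eqref{eq:weight} is $\Lambda$. If $\Delta=-1$, then $I$ contains a defect of $x$, and both sides equal $\Lambda/K$.
\item If $j=2$ and $v=1$, then both sides equal $\Lambda/K$ by Lemma~\ref{lem:segments}.
\item Otherwise $j-v\ge2$, and so $j/4\le(j-v)/2\le j-v-1$. Also $|\Delta|\le j+2v\le2j$. Hence $K^{(j-\Delta)/2}\le K^{3j/2}\le\Lambda^{j/4}\le\Lambda^{j-v-1}$, and the right side of~\eqref{eq:weight} is at least $\Lambda$.
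\end{itemize}
Suppose that $\beta$ active segments contain a defect of $x$ and $\alpha$ do not. Then $\alpha+\beta\le2t$, and multiplying the inequalities~\eqref{eq:weight} gives
\begin{equation}\label{eq:product}
\Lambda^\alpha(\Lambda/K)^\beta\le\Lambda^{(2-\theta)t}K^{-t}.
\end{equation}

We now count the placements $x'$ with given $\alpha$ and $\beta$. Select one site in each active segment, taking the site of a defect of $x$ when there is one. By~\eqref{eq:binom}, the number of possibilities is at most
\[\binom{2n+1}{\alpha}\binom{2m}{\beta}\lesssim\Lambda^\alpha(\Lambda/K)^\beta.\]
Next, specify how far each segment extends on either side of its selected site. These are at most $4t$ nonnegative integers with sum at most $200t$, so there are $2^{O(t)}$ choices. For each site of an active segment and each of the two placements, specify whether the site is empty, holds a symbol of $S$, or holds a symbol of $M$. There are at most $9^{200t}$ choices.

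Together with $x$, these data determine $S$, $M$, and the sets $x'(S)$ and $x'(M)$. They determine $x'$ on $M$, because the order of $M$ is preserved. At most $t!$ possibilities remain for $x'$ on $S$. The proposition follows from~\eqref{eq:product} and $t!\,\Lambda^t\le n^t$, after summing over $\alpha$ and $\beta$.
\end{proof}

\subsection{The Neighborhood of a Set of Placements}

For $\cC\subseteq\cF$, let $\Gamma(\cC)$ be the set of pairs $(\chi,\omega)$, with $\omega\in\Sn$, such that $\chi=\chi_x$ and $\ud(\pi_x,\omega)\le t$ for some $x\in\cC$.

\begin{prop}\label{prop:nbhd}
For every $\cC\subseteq\cF$ and every $0\le\mu\le1$,
\[|\Gamma(\cC)|\lesssim|\cF|\,K^{3t}\Big(\frac{\Lambda}{K^2}\Big)^{\mu t}+|\cC|\,n^t\Lambda^tK^{-\mu t}.\]
\end{prop}

\begin{proof}
Each pair $(\chi,\omega)\in\Gamma(\cC)$ arises from some $x\in\cC$ by deleting a set $T$ of $t$ symbols from $\pi_x$ and inserting them again. We carry this out in three stages, while updating a pattern $P$ that is initially the pattern of $x$.
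\begin{enumerate}
\item Delete the symbols of $T$ that are in gaps, and remove their guests from $P$.
\item Delete the other symbols of $T$ from left to right. Each deletion produces a hole.
\item Insert the symbols of $T$ in increasing order of value. Assign to each the first gap at or after the site of its current left neighbor, or gap $1$ if it has no left neighbor. Each insertion produces a guest with the color of the symbol.
\end{enumerate}
The sites remain weakly increasing along the list, and only gaps can hold more than one symbol. A step of the second or third stage is \emph{bad} if its defect is a mimic or is near a defect of the current pattern $P$. If the step is not bad, we add its defect to $P$. Thus $P$ is always a pattern. Let $s_1$ and $s_2$ be the numbers of bad deletions and bad insertions.

\emph{Case 1: $s_1+s_2\le\mu t$.} We count the possible color words $(\chi(\omega(1)),\dots,\chi(\omega(n)))$, without reference to $x$. The final pattern $P$ belongs to $\cP(i,j)$ for some $m\le i\le m+t-s_1$ and $m-t\le j\le m+t-s_2$. By Lemma~\ref{lem:patterns}, the number of choices for $P$ is
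\[\lesssim K^{t-s_1}K^{2(t-s_2)}|\cP(m,m)|.\]
The bad holes lie among the $O(m)$ slots near defects of $P$, so they have $\lesssim(\Lambda/K)^{s_1}$ choices.

Suppose that $k$ of the bad guests are near defects of $P$. Their gaps form a multiset drawn from $O(m)$ gaps, and their colors, read from left to right, have at most $K^k$ choices. This gives $\lesssim\Lambda^k$ possibilities. The other $s_2-k$ bad guests are mimics and lie in gaps that are near no defect of $P$. Their multiset of gaps has $\lesssim\Lambda^{s_2-k}$ choices, after which each color has at most $101$ choices. Finally, one bit for each bad guest records whether it precedes the guest of $P$ in the same gap, if there is one.

These data determine the color word. Each color word corresponds to exactly $n!$ pairs $(\chi,\omega)$. For given $s_1$ and $s_2$, the number of pairs is therefore
\[\lesssim|\cF|\,K^{t-s_1}K^{2(t-s_2)}(\Lambda/K)^{s_1}\Lambda^{s_2}=|\cF|\,K^{3t}(\Lambda/K^2)^{s_1+s_2}.\]
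Since $K^2\le\Lambda$, summing over $s_1$ and $s_2$ gives the first term.

\emph{Case 2: $s_1+s_2>\mu t$.} Fix $x\in\cC$, $s_1$, and $s_2$. To choose $T$, first choose its $t-s_1$ symbols whose deletion is not bad. Each remaining symbol of $T$ is near one of these or near a defect of $x$, which leaves $O(m)$ candidates. Hence there are $\lesssim\Lambda^{t-s_1}(\Lambda/K)^{s_1}$ choices for $T$.

Each insertion has at most $n$ possible positions. It can be bad only if the assigned gap is near a defect of the current pattern or near one of the $O(m)$ slots with the color of the symbol. There are $O(m)$ such gaps. A gap currently holding $k$ symbols is assigned to at most $k+1$ positions, and at most $m+t$ symbols are in gaps. Thus only $O(m)=O(n/K)$ positions make the insertion bad. After choosing which insertions are bad, we obtain $\lesssim n^tK^{-s_2}$ insertion sequences.

Altogether, $x$ gives rise to $\lesssim n^t\Lambda^tK^{-s_1-s_2}$ pairs. Summing over $x$, $s_1$, and $s_2$ gives the second term.
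\end{proof}

\section{Codes with Minimum Ulam Distance $t+1$}\label{sec:codes}

We now select a large conflict-free set of placements. Parity checks on the vector $(x(a))_{a\in[n]}$ will exclude every conflict with few shifted symbols. By Proposition~\ref{prop:count}, the other conflicts are rare enough to be removed by random selection.

\subsection{Parity Checks on the Sites}

For fixed $t$, a single Reed--Solomon code suffices. For large $t$, it would spend $\log n$ bits on each shifted symbol, whereas we can afford only $O(\log\Lambda)$. We therefore split the name of a site into digits and protect the digits separately.

\begin{lem}\label{lem:levels}
Let $f$ be an integer with $0\le f\le t$. There are partitions $\cB_0,\dots,\cB_J$ of the sites, each refining the previous one, where $\cB_0$ has one block and $\cB_J$ consists of singletons. For $1\le i\le J$, there are also an integer $r_i\ge t$, with $r_1=t+f$, and a $k_i\times n$ matrix $H_i$ over a field $\F_{q_i}$ in which any $r_i$ or fewer columns are independent. They can be chosen so that the following hold.
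\begin{enumerate}
\item Each block of $\cB_{i-1}$ contains at most $q_i$ blocks of $\cB_i$.
\item Let $i\ge2$, and let $x,x'$ conflict. If $x(a)$ and $x'(a)$ lie in a common block of $\cB_{i-1}$ for every $a$, then $t+|M|\le r_i$.
\item The number $Q=\prod_iq_i^{k_i}$ satisfies $Q\lesssim q_1^f\prod_iq_i^t\lesssim n^t\min\{n,\Lambda^5\}^f$.
\end{enumerate}
\end{lem}

\begin{proof}
If $2n+1\le16\Lambda^5$, take $J=1$, a prime $q_1\in[2n+1,4n+2]$, and a Vandermonde matrix with $t+f$ rows.

Otherwise, choose primes with $\Lambda^{5/4}\le p_1\le2\Lambda^{5/4}$ and $2p_i\le p_{i+1}\le4p_i$, and let $q_i=p_i^2$. Put $n_0=2n+1$, so that $n_0\ge q_1^2$. For $i=1,2,\dots$, as long as $n_{i-1}\ge q_i^2$, set
\[n_i=\Big\lceil\frac{n_{i-1}}{q_i-p_i}\Big\rceil,\qquad L_i=\big\lfloor(p_i/200)^{1/4}\big\rfloor,\]
and form $\cB_i$ as follows. Let $w^{(i)}$ be the word of Lemma~\ref{lem:sync} with $N=2n+1$ and $L=L_i$. It uses at most $p_i$ letters. Split each block of $\cB_{i-1}$ according to the letters of $w^{(i)}$, and cut each part into as few pieces of size at most $n_i$ as possible. A block has size at most $n_{i-1}$, so it yields at most $p_i+n_{i-1}/n_i\le q_i$ pieces.

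Let $J\ge2$ be the first index with $n_{J-1}<q_J^2$. Let $\cB_J$ consist of singletons, and replace $p_J$ by a prime for which $q_J=p_J^2$ lies in $[n_{J-1},4n_{J-1}]$. The first claim now holds.

For $i\ge2$, put $r_i=t+\lfloor200t/L_{i-1}\rfloor$. Take all the matrices $H_i$ from Lemma~\ref{lem:ag}. Under the hypothesis of the second claim, the shifted symbols in each active segment give a self-matching of $w^{(i-1)}$ in that segment. By Lemma~\ref{lem:segments}, $|M|\le200t/L_{i-1}$, as required.

For $i<J$ we have $q_in_i/n_{i-1}\le1+O(1/p_i)$. It follows that
\[\prod_{i\le J}q_i\le4n_0\prod_{i<J}\big(1+O(1/p_i)\big)=O(n).\]
Together with $q_1\le\Lambda^5\le n$, this gives the second inequality of the third claim. Next, $q_{J-1}\le n_{J-1}\le q_J\le4(16q_{J-1})^2$. Hence $p_i\ge2^{i-2}\Lambda^{5/4}$ for all $i\le J$, and $\log q_i=O(\log p_{i-1})$ for $2\le i\le J$. Therefore
\[\log\frac{Q}{q_1^f\prod_iq_i^t}\le200t\sum_{i\ge2}\frac{\log q_i}{L_{i-1}}+O(t\Lambda)\sum_{i\ge1}\frac{\log q_i}{p_i}=O(t),\]
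because the first sum is $O(1)$ and the second is $O(\Lambda^{-5/4}\log\Lambda)$.
\end{proof}

\begin{prop}\label{prop:hash}
With $f$ and $Q$ as in Lemma~\ref{lem:levels}, there is a random map $h$ from $\cF$ to a set of size $Q$ such that, for every conflicting pair, $\Pr(h(x)=h(x'))$ is zero if $|M|\le f$ and is $\lesssim1/Q$ otherwise.
\end{prop}

\begin{proof}
For each symbol $a$, each $i\in[J]$, and each block $B\in\cB_{i-1}$, choose a uniformly random injection from the set of blocks of $\cB_i$ inside $B$ to $\F_{q_i}$. Make all these choices independently. For a placement $x$, let $z_i(x)\in\F_{q_i}^n$ be the vector whose $a$th entry is the value assigned, for the symbol $a$, to the block of $\cB_i$ containing $x(a)$. Define
\[h(x)=\big(H_1z_1(x),\dots,H_Jz_J(x)\big).\]

Let $x$ and $x'$ conflict. Let $i$ be the least index for which $x(a)$ and $x'(a)$ lie in different blocks of $\cB_i$ for some $a$. The vector $z_i(x)-z_i(x')$ is nonzero exactly at those symbols $a$, and all of them belong to $S\cup M$. If its weight is at most $r_i$, then $h(x)\ne h(x')$. This is the case if $i\ge2$, by Lemma~\ref{lem:levels}, and also if $i=1$ and $|M|\le f$.

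In the remaining case, more than $r_1$ symbols $a$ have $x(a)$ and $x'(a)$ in different blocks of $\cB_1$. For each such $a$, the $a$th entry of $z_1(x)-z_1(x')$ is uniform on $\F_{q_1}\setminus\{0\}$. For $j\ge2$, the $a$th entry of $z_j(x)-z_j(x')$ is uniform on $\F_{q_j}$, since its two terms come from different injections. Entries belonging to different symbols or different levels are independent.

Select $r_1$ of these symbols at level $1$ and $t$ of them at every other level, and condition on all other entries. The corresponding columns of each $H_j$ are independent, so at most one value of the selected entries gives $h(x)=h(x')$. Hence
\[\Pr(h(x)=h(x'))\le(q_1-1)^{-t-f}\prod_{j\ge2}q_j^{-t}\lesssim1/Q.\qedhere\]
\end{proof}

\subsection{Selecting the Code}

\begin{prop}\label{prop:seed}
For $0\le\theta\le1$, there is a nonempty set $\cC\subseteq\cF$ with no conflicting pair such that
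\[\frac{|\cF|}{|\cC|}\lesssim n^t\max\Big\{\min\{n,\Lambda^5\}^{\theta t},\ \Lambda^{(1-\theta-\gamma)t}\Big\}.\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:hash} with $f=\lfloor\theta t\rfloor$, and write its bound on the collision probability as $\kappa/Q$, where $\kappa\lesssim1$. By Proposition~\ref{prop:count}, there is a positive number $D\lesssim n^t\Lambda^{(1-\theta-\gamma)t}$ such that every placement is in at most $D$ conflicts with $|M|>f$.

Choose one of the $Q$ possible values $y$ uniformly and independently of $h$. Keep each placement with $h(x)=y$ independently with probability $\xi=\min\{1,Q/(\kappa D)\}$. The expected number of kept placements is $|\cF|\xi/Q$. The expected number of conflicts among them is at most
\[\frac{|\cF|D}{2}\cdot\frac{\kappa}{Q}\cdot\frac{\xi^2}{Q}\le\frac{|\cF|\xi}{2Q}.\]
Discard one placement from each conflict. For some outcome, at least $|\cF|\xi/(2Q)$ placements remain. Since $Q/\xi=\max\{Q,\kappa D\}$, the claim follows from Lemma~\ref{lem:levels}.
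\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\rho\in\{1,5\}$, put
\[\gamma=\frac1{4\rho+5},\qquad\theta=4\gamma,\qquad\mu=\frac1{2\rho+2}.\]
Let $\tau=1$ if $\rho=5$, and let $\tau=t^t$ if $\rho=1$. Since $n=t\Lambda$, in both cases $\min\{n,\Lambda^5\}^{\theta t}\le\tau\Lambda^{\rho\theta t}$. Moreover, $\rho\theta=1-\theta-\gamma=1-5\gamma$. Proposition~\ref{prop:seed} thus gives a conflict-free set $\cC$ with
\[|\cF|/|\cC|\lesssim\tau n^t\Lambda^{(1-5\gamma)t}.\]

For each coloring $\chi$, let $C_\chi=\{\pi_x:x\in\cC,\ \chi_x=\chi\}$. Distinct placements in $\cC$ with the same coloring give permutations at distance more than $t$. Hence each $C_\chi$ satisfies the hypothesis of Lemma~\ref{lem:local}, and
\[\sum_\chi|C_\chi|=|\cC|,\qquad\sum_\chi|\Gamma(C_\chi)|=|\Gamma(\cC)|.\]
Sum the inequality of Lemma~\ref{lem:local} over $\chi$, and apply Proposition~\ref{prop:nbhd} with $\Lambda^\gamma\le K\le2\Lambda^\gamma$. This gives
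\[\frac{n!}{A_\circ(n,t+1)}\le\frac{|\Gamma(\cC)|}{|\cC|}\lesssim\tau n^t\Big(\Lambda^{(1-2\gamma+\mu(1-2\gamma))t}+\Lambda^{(1-\gamma\mu)t}\Big).\]
The two exponents are equal, because $\mu(1-\gamma)=2\gamma$. Since $n^t\lesssim n!/(n-t)!$ and $\Lambda^t\le\binom nt$, we conclude that
\[\frac{(n-t)!}{A_\circ(n,t+1)}\lesssim\tau\binom nt^{1-\gamma\mu}.\]
For $\rho=5$ we have $\gamma\mu=1/300$, which is~\eqref{eq:main1}. For $\rho=1$ we have $\gamma\mu=1/36$, which is~\eqref{eq:main2}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that the Gilbert--Varshamov bound in the Ulam metric can be exceeded by a factor $(n/t)^{\Omega(t)}$ at every distance $t+1$ up to a small constant fraction of the length. For fixed $t$, the optimal redundancy lies between $t\log n-O_t(1)$ and $\frac{71}{36}t\log n+O_t(1)$.

This does not close the gap in~\eqref{eq:fsm}. Whether redundancy $(1+o(1))t\log n$ is attainable remains open for every fixed $t\ge2$. Our argument loses in two places: the shifted symbols of Example~\ref{ex:shift} require additional parity checks, and making the bad steps of Proposition~\ref{prop:nbhd} rare costs the factor $K^{3t}$. The constant $\delta_0$ that we obtain is very small, and we claim no improvement at larger relative distances. Finally, the proof is probabilistic and gives no efficient encoder or decoder.

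\end{document}
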